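\documentclass[11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\newcommand{\sus}{\subseteq}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\parg}{\par\vskip 2mm\refstepcounter{theorem}%
\noindent{\bf \thetheorem}\hskip 2.5mm}

\begin{document}

\title{A common factor found along a pencil of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad proved that a vector space of forms whose revlex generic initial
space is $(x_1,\ldots,x_r)^n x_1^m$, with $r \geq 3$, has a common factor of
degree $m$. We give a short proof by linear algebra on the lines through a
point of a general plane. It uses no differentiation and is valid in every
characteristic.
\vskip 4mm
\noindent {\it 2020 Math. Subj. Class.:} 13P10
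\end{abstract}

\maketitle

\section*{Introduction}

A common factor of a space of forms gives a common factor of their initial
monomials. The converse usually fails, but Fl{\o}ystad \cite{Fl} found a case
where it holds, provided the coordinates are general and the order is reverse
lexicographic.

Let $k$ be an infinite field and let $S_d$ be the space of forms of degree $d$
in $S = k[x_1,\ldots,x_s]$. We write $(x_1,\ldots,x_r)^n$ for the vector space
of forms of degree $n$ in $x_1,\ldots,x_r$.

\begin{mainthm}
Suppose $3 \leq r \leq s$, and suppose the subspace $V \sus S_{n+m}$ has
revlex generic initial space
\[ \gin(V) = (x_1,\ldots,x_r)^n x_1^m. \]
Then $V = W_n p$ for some form $p$ of degree $m$ and some subspace
$W_n \sus S_n$.
\end{mainthm}

We know of two earlier proofs, both in characteristic zero. Both follow a
suggestion of Green: pass to the field $k(t_1,\ldots,t_s)$, put
$h = \sum t_ix_i$, and differentiate with respect to the $t_i$. In \cite{Fl}
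this is done once to find a common factor on the hyperplane $h=0$, and again
to lift the factor from the hyperplane. An induction on $s$ finishes the
argument. Fl{\o}ystad and Stillman \cite{FS} obtain the theorem from a more
general one. They differentiate to show that the spaces $(V:h^j)_{|h=0}$ fit
together into an ideal, and then use the strong stability of generic initial
ideals and Green's crystallization principle \cite{Gr}. This yields some
common factor, and they repeat the argument until the degree reaches $m$.

\vskip 2mm
The proof below rests on a different observation. Restrict $V$ to a general
plane with coordinates $x,y,z$. The restriction contains a form $z^nq$, and we
claim that it contains all the forms $y^iz^{n-i}q$. Indeed, on a line $z = ty$
with $t \neq 0$ these forms are {\it scalar multiples} of $z^nq$. This forces
their remainders modulo the restriction of $V$ to vanish on almost all such
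lines, and hence to be zero. A dimension count on one more line then gives the
theorem. No derivatives, induction, stability or crystallization are needed.

Two steps have their source in \cite{Fl}: the form $z^nq$ is found as in
lemma 4.2 there, and the closing dimension count is like the one in lemma 4.3.
Testing the zero locus of $V$ on a general linear subspace is standard, and is
also done in \cite{FS}. The new step is the argument with the pencil $z = ty$.
We use no result of either paper.

\vskip 2mm
Section 1 recalls the elementary facts we need, which hold for any $V$.
Section 2 contains the pencil argument and section 3 deduces the theorem.
Section 4 shows by an example why $r \geq 3$ is required.

\section{Basic definitions and notions}

\parg\label{init}
Among monomials of the same degree, the larger one in the {\it revlex order}
is the one with the smaller exponent in the last variable where the exponents
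differ. For a subspace $V \sus S_d$, the {\it initial space} $\ini(V)$ is
spanned by the largest monomials of the nonzero forms in $V$. By Gaussian
elimination $\dim \ini(V) = \dim V$, and every form of degree $d$ can be
written $f+g$, where $f \in V$ and no monomial of $g$ lies in $\ini(V)$.

A monomial in $x_1,\ldots,x_j$ is larger than every monomial of the same degree
involving a later variable. So setting $x_{j+1} = \cdots = x_s = 0$ either
kills a form or preserves its initial monomial, and
\begin{equation}\label{restr}
\ini(V_{|x_{j+1} = \cdots = x_s = 0}) = \ini(V) \cap k[x_1,\ldots,x_j].
\end{equation}

\parg
Any ordered basis of $S_1$ may serve as the variables $x_1,\ldots,x_s$. These
bases form a Zariski open subset of $k^{s^2}$. A property holds for a
{\it general} basis if it holds on a nonempty open subset. As $k$ is infinite,
finitely many such subsets always meet.

The initial space is determined by which minors of the coefficient matrix of
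$V$ vanish, and these minors are rational functions of the basis. So the
exponents occurring in $\ini(V)$ are constant for a general basis. This defines
the {\it generic initial space} $\gin(V)$; see also \cite[15.9]{Ei}.

By {\it the line} of a basis we mean the line $x_3 = \cdots = x_s = 0$ in
${\bf P}^{s-1}$. By {\it the plane} of a basis we mean
$x_4 = \cdots = x_s = 0$, which is all of ${\bf P}^2$ if $s=3$.

\begin{lemma}\label{gcd}
Let $p$ be the greatest common divisor of a nonzero subspace $V \sus S_d$. If
$L$ is the line of a general basis, then $p_{|L}$ is nonzero and is the
greatest common divisor of $V_{|L}$.
\end{lemma}

\begin{proof}
Write $V = V'p$. The forms in $V'$ have no common factor, so they lie in no
common prime of height one, and their zero locus $Z \sus {\bf P}^{s-1}$ over
the algebraic closure of $k$ has dimension at most $s-3$. Therefore a general
line misses $Z$. (The pairs consisting of a point of $Z$ and a basis whose line
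contains it form a set of dimension at most $(s-3) + s^2 - (s-2) < s^2$.) So
for general $L$ the forms in $V'_{|L}$ have no common zero, and hence no common
factor. Also $p_{|L} \neq 0$ for general $L$.
\end{proof}

\section{A pencil of lines}

From here until section 4, $V$ is as in the Main Theorem. Fix a nonempty open
set of bases on which $\ini(V) = \gin(V)$ and the conclusion of lemma
\ref{gcd} holds. Call its members {\it good}. If $(x,y,z,x_4,\ldots,x_s)$ is a
good basis, with plane $P$ and line $L$, then (\ref{restr}) and $r \geq 3$ give
\begin{align}
\ini(V_{|P}) &= (x,y,z)^n x^m, \label{plane} \\
\ini(V_{|L}) &= (x,y)^n x^m. \label{line}
\end{align}

\begin{prop}\label{pencil}
For such a basis there is a nonzero form $q \in k[x,y,z]$ of degree $m$ with
\[ (y,z)^n q \sus V_{|P}. \]
\end{prop}

\begin{proof}
By (\ref{plane}) some form in $V_{|P}$ has initial monomial $x^mz^n$. Every
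smaller monomial of this degree in $x,y,z$ is divisible by $z^n$, so the form
is $z^nq$ for some $q \neq 0$. Let $0 \leq i \leq n$. By \ref{init} and
(\ref{plane}) we can write
\[ y^iz^{n-i}q = f + g, \qquad f \in V_{|P}, \quad \deg_x g < m. \]
We must show that $g = 0$.

The basis $(x,y,z-ty,x_4,\ldots,x_s)$ is good for $t=0$, and hence for all but
finitely many $t \in k$. Take such a $t \neq 0$ and let $L_t$ be the line of
this basis. Restriction from $P$ to $L_t$ is the substitution $z = ty$, which
we denote by a bar. Then
\[ \ba{g} = t^{-i}\,\ba{z^nq} - \ba{f} \in V_{|L_t}. \]
By (\ref{line}), every nonzero form in $V_{|L_t}$ has a monomial divisible by
$x^m$. But $\deg_x \ba{g} < m$, so $\ba{g} = 0$. Thus $z-ty$ divides $g$ for
infinitely many $t$, and $g = 0$.
\end{proof}

\section{Proof of the Main Theorem}

Choose the coordinates so that both
\[ (x,y,z,x_4,\ldots,x_s) \quad \mbox{and} \quad (y,z,x,x_4,\ldots,x_s) \]
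are good. This is possible since each condition is open and nonempty. The two
bases have the same plane $P$, and the line $M$ of the second is the line
$x = 0$ in $P$. Let $q$ be the form given by proposition \ref{pencil} for the
first basis.

Now apply (\ref{plane}) and (\ref{line}) to the second basis. By (\ref{plane})
the form $z^nq \in V_{|P}$ has a monomial divisible by $y^m$. So $y^m$ occurs
in $q$, and $q_{|M} \neq 0$. By (\ref{line}) the space $V_{|M}$ has dimension
$n+1$. It contains $(y,z)^n q_{|M}$, which has the same dimension, so
\[ V_{|M} = (y,z)^n q_{|M}. \]
The greatest common divisor of $V_{|M}$ is therefore $q_{|M}$, of degree $m$.
By lemma \ref{gcd} the greatest common divisor $p$ of $V$ also has degree $m$,
and we take $W_n = \{ f/p \mid f \in V \}$. \qed

\section{An example}

Let $V \sus k[x_1,x_2,x_3]$ be spanned by $x_1^2 + x_3^2$ and $x_1x_2$. Its
initial monomials $x_1^2$ and $x_1x_2$ are the two largest of degree two. This
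amounts to the nonvanishing of one minor, so it remains true in general
coordinates, and
\[ \gin(V) = (x_1,x_2)\,x_1. \]
Yet $V$ has no common factor. So the theorem fails for $r = 2$, in every
characteristic. Here (\ref{line}) still holds, but (\ref{plane}) does not, and
there is no form $z^nq$ with which to start the pencil argument.

On the other hand, the proof uses nothing about $\gin(V)$ beyond (\ref{plane})
and its consequence (\ref{line}). So the conclusion of the Main Theorem holds
whenever
\[ \gin(V) \cap k[x_1,x_2,x_3] = (x_1,x_2,x_3)^n x_1^m. \]

\begin{thebibliography}{9}

\bibitem{Ei} D. Eisenbud, {\it Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Mathematics 150, Springer-Verlag, 1995.

\bibitem{Fl} G. Fl{\o}ystad, {\it A property deducible from the generic initial
ideal}, J. Pure Appl. Algebra {\bf 136} (1999), 127--140;
arXiv:alg-geom/9708020.

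\bibitem{FS} G. Fl{\o}ystad and M. Stillman, {\it Geometric properties derived
from generic initial spaces}, Proc. Amer. Math. Soc. {\bf 137} (2009),
3619--3625; arXiv:0710.3271.

\bibitem{Gr} M. Green, {\it Generic initial ideals}, in: Six lectures on
commutative algebra, Progress in Mathematics 166, Birkh\"auser, 1998, 119--186.

\end{thebibliography}

\end{document}
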